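\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A sharp converse to the partition obstruction for Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Issa and McCoy showed that if a Seifert fibered space $S^2(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ in standard form bounds a negative definite $4$-manifold, then $e$ is at least the number $n$ of unit bins needed to pack the fractions $q_i/p_i$. We strengthen this obstruction and prove a converse: the space bounds such a manifold whenever $e\ge n+\lfloor (k+9)/12\rfloor$. This is optimal for every $k$. It also suffices that $e\ge\frac54n+O(1)$, and the constant $\frac54$ is optimal. As an application, deciding whether a Seifert fibered space bounds a negative definite manifold is NP-hard.
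\end{abstract}
\maketitle

\section{Introduction}

A Seifert fibered rational homology sphere over $S^2$, suitably oriented, bounds a positive definite plumbing. Donaldson's theorem \cite{Don} can prevent it from also bounding a negative definite manifold, as happens for the Poincar\'e sphere $S^2(2;2,\frac32,\frac54)$. On the other hand, once the central weight of this example is raised from $2$ to $3$, a negative definite filling exists. This paper is about locating that transition for arbitrary Seifert invariants.

Fix fractions $\frac{p_1}{q_1},\dots,\frac{p_k}{q_k}>1$ in lowest terms, with $k\ge3$. For each integer $e\ge\sum q_i/p_i$, let $Y_e=S^2(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$. Call a smooth $4$-manifold $W$ \emph{negative definite} if $\sigma(W)=-b_2(W)$. We compare two integers:
\begin{itemize}
\item $e_0$, the least such $e$ for which $Y_e$ bounds a negative definite manifold;
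\item $n$, the least number of classes in a partition of $\{1,\dots,k\}$ such that $\sum_{i\in C}q_i/p_i\le1$ for every class $C$.
\end{itemize}
The main theorem of Issa and McCoy \cite[Theorem 1]{IM} is the inequality $e_0\ge n$, and they observe that it can be strict. We determine exactly how large the difference can be.

\begin{thm}\label{thm:main}
The space $Y_e$ bounds a negative definite manifold for all $e\ge e_0$, and
\[ n\le e_0\le n+\left\lfloor\frac{k+9}{12}\right\rfloor. \]
For every $k\ge3$, each of the two bounds is attained.
\end{thm}

For instance, with at most fourteen exceptional fibers, the partition condition decides the question for every central weight except $e=n$.

Earlier constructions of such fillings cover particular families. Choe and Park \cite{CP} treat the range $e\ge k$ and the spherical manifolds, and Owens and Strle \cite{OS} settle the question for surgeries on torus knots. Branched double covers of quasi-alternating links give further examples \cite{OSz}.

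To show that the upper bound is attained we need a stronger obstruction than that of \cite{IM}.

\begin{thm}\label{thm:obs}
If $Y_e$ bounds a negative definite manifold, then $\{1,\dots,k\}$ has a partition into at most $e$ classes such that each class $C$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\sum_{i\in C}q_i/p_i\le 1-1/p_j$ for some $j\in C$;
\item[(b)] $\sum_{i\in C}q_i/p_i\le1$, and the plumbing lattice of $S^2(1;(\frac{p_i}{q_i})_{i\in C})$ maps to a diagonal lattice.
\end{enumerate}
\end{thm}

Thus a class which is nearly full must pass Donaldson's test by itself. The lattice methods of \cite{IM} were recently extended in another direction by Greene, Issa and McCoy \cite{GIM}, who proved the Neumann--Zagier conjecture for all plumbing trees.

We give two further applications of our constructions. The first is a converse which does not involve $k$.

\begin{thm}\label{thm:ratio}
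There is an absolute constant $K$ such that
\[ e_0\le\min\left\{\lceil 3n/2\rceil,\ \tfrac54n+K\right\}. \]
For every $n\ge1$ there are examples with $e_0=\lceil5n/4\rceil$. Moreover, $Y_e$ bounds a negative definite manifold if there is a partition into at most $e$ classes with $\sum_{i\in C}q_i/p_i\le\frac23$ for each class.
\end{thm}

The second comes from a family on which the partition condition is both necessary and sufficient.

\begin{thm}\label{thm:np}
It is NP-hard to decide, from Seifert invariants written in binary, whether a Seifert fibered space over $S^2$ bounds a negative definite manifold.
\end{thm}

We do not determine $e_0$ in every case. Already for $k=3$ that problem is related to a fractal set \cite{IM2}. We also leave open whether Donaldson's obstruction is complete for these spaces, and whether $e_0\le\lceil5n/4\rceil$ always holds. Our proof gives the latter bound when some optimal partition has no class with more than five elements.

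Section \ref{sec:prelim} fixes notation, and Section \ref{sec:obs} proves Theorem \ref{thm:obs}. The $4$-manifolds are constructed in Section \ref{sec:con}. Theorems \ref{thm:main}, \ref{thm:ratio} and \ref{thm:np} are proved in Sections \ref{sec:main}, \ref{sec:ratio} and \ref{sec:np} respectively.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth, compact and oriented, and homology has rational coefficients unless stated otherwise. We refer to \cite{NR} for Seifert fibered spaces. If $W$ is negative definite, then $H_2(W)\to H_2(W,\partial W)$ is an isomorphism, so $H_1(\partial W)\to H_1(W)$ is injective. In particular the injectivity hypothesis of \cite[Theorem 1]{IM} holds automatically.

Let $A=(x_1,\dots,x_k)$ be an unordered list of rational numbers, with sum $\Sigma A$, and let $e\in\Z$. We write $Y(e;A)=S^2(e;\frac1{x_1},\dots,\frac1{x_k})$ for the result of surgery on an $e$-framed unknot and $k$ meridians with coefficients $1/x_i$. Entries equal to $0$ may be discarded, and adding the same integer to $e$ and to one entry does not change the manifold.

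Put $\eps=e-\Sigma A$. If $\eps=0$, a regular fiber is non-zero in $H_1(Y(e;A))$. If $\eps\ne0$, then $Y(e;A)$ is a rational homology sphere, and inverting the linking matrix shows that two regular fibers have linking number $-1/\eps$.

Suppose that all $x_i$ lie in $(0,1)$ and that $\eps\ge0$. The \emph{plumbing lattice} $\Lambda(e;A)$ is freely generated by the vertices of a star-shaped tree. The central vertex has square $e$. The vertices of the $i$th leg, read outwards, have squares $a_1,\dots,a_h\ge2$, where $1/x_i=[a_1,\dots,a_h]^-$ is the negative continued fraction. Adjacent vertices pair to $-1$, and other pairs of distinct vertices are orthogonal. A lattice \emph{maps to a diagonal lattice} if it has a pairing-preserving homomorphism to the standard lattice $\Z^N$ for some $N$. We use the following consequence of Donaldson's theorem \cite[proof of Theorem 1]{IM}: if $Y(e;A)$ bounds a negative definite manifold, then $\Lambda(e;A)$ maps to a diagonal lattice.

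\section{The refined embedding inequality}\label{sec:obs}

The inequality $\xi^2\ge q/p$ contained in the next lemma underlies \cite{IM}; compare also the length bound for tree lattices in \cite{GIM}. What we need is the equality case and the gap above it.

\begin{lemma}\label{lem:dual}
Let $L$ be the lattice of the linear chain $v_1,\dots,v_h$ associated to $p/q=[a_1,\dots,a_h]^-$, where all $a_t\ge2$. Let $\xi\in L^*$ satisfy $\xi\cdot v_1\neq0$. Then either $\xi^2\ge(q+1)/p$, or $\xi$ is the image of the dual basis vector $v_1^*$ under an isometry of $L$, in which case $\xi^2=q/p$.
\end{lemma}

\begin{proof}
Put $P_{-1}=0$, $P_0=1$ and $P_t=a_tP_{t-1}-P_{t-2}$. This sequence is strictly increasing. The vectors $z_t=\sum_{u\le t}P_{u-1}v_u$ are pairwise orthogonal, and $z_t^2=P_{t-1}P_t$. Writing $\xi_t=\xi\cdot v_t$ and $s_t=\sum_{u\le t}P_{u-1}\xi_u$, we obtain
\[ \xi^2=\sum_{t=1}^h\frac{s_t^2}{P_{t-1}P_t},\qquad \frac qp=(v_1^*)^2=\sum_{t=1}^h\frac1{P_{t-1}P_t}. \]
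If some $s_t$ vanishes, take the first. Then $t\ge2$ and $s_{t-1}$ is a non-zero multiple of $P_{t-1}$, so $\xi^2\ge P_{t-1}/P_{t-2}>1$. Hence $\xi^2\ge q/p$ in all cases, with equality only if every $s_t$ is $\pm1$. Since $\det L=p$, we have $\xi^2\in\frac1p\Z$, so strict inequality gives the first alternative.

In the case of equality, $P_{t-1}\xi_t=s_t-s_{t-1}\in\{0,\pm2\}$ for $t\ge2$. Thus either $\xi=\pm v_1^*$, or $a_1=2$ and $\xi=\pm(v_2^*-v_1^*)$. In the latter case $v_2^*-v_1^*=v_1^*-v_1$ is the reflection of $v_1^*$ in $v_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Map the plumbing lattice to $\Z^N$. We form the partition as in \cite{IM}. The central vertex has at most $e$ non-zero coordinates, and the first vertex of each leg is non-zero in at least one of them. Choose one such coordinate for each leg, and group the legs by their choice.

Let $C$ be the class belonging to the unit vector $w$. The legs span mutually orthogonal sublattices $L_i$, so the projections $\xi_i\in L_i^*$ of $w$ satisfy $\sum_{i\in C}\xi_i^2\le1$. If the first alternative of Lemma \ref{lem:dual} holds for some $j\in C$, we obtain (a). Otherwise we can precompose the embedding of each $L_i$, $i\in C$, with an isometry so that $\xi_i=-v_1^*$. Then $w$ and these legs have the pairings of the plumbing with central weight $1$, which gives (b).
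\end{proof}

\begin{lemma}\label{lem:553}
The lattice $\Lambda(1;\frac5{13},\frac5{13},\frac3{13})$ does not map to a diagonal lattice.
\end{lemma}

\begin{proof}
The legs have weights $(3,3,2)$, $(3,3,2)$ and $(5,2,2)$. Suppose that a map exists. Let $u_i$ be the sum of the central vertex and the first vertex of leg $i$. Then $u_1,u_2,u_3$ have squares $2,2,4$ and pairwise products $-1$. For $i=1,2$, let $s_i$ and $r_i$ be the second and third vertices of leg $i$. Let $t$ be the second vertex of leg $3$. The vector $z=u_1+u_2+u_3$ has square $2$, is orthogonal to $u_1,u_2,r_1,r_2$, and pairs to $-1$ with $s_1,s_2,t$.

Choose an orthonormal basis with $u_1=e_1-e_2$ and $u_2=e_2-e_3$. The vectors $z,r_1,r_2,t$ have square $2$ and are orthogonal to $u_1,u_2$, so their supports avoid $E=\{e_1,e_2,e_3\}$. Orthogonal vectors of square $2$ either have disjoint supports or agree modulo $2$. Pairing with $t$ and $s_1$ therefore shows that $z,r_1,r_2$ have disjoint supports.

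As $s_i^2=3$, the vector $s_i$ uses exactly one coordinate from each of $E$, the support of $z$ and the support of $r_i$. In $E$, the vector $s_1$ uses $e_1$ and $s_2$ uses $e_3$. Since $s_1\cdot s_2=0$, they use different coordinates of $z$. Now $t$ shares exactly one coordinate with $z$, and this coordinate is used by some $s_i$. As $t\cdot s_i=0$, the other coordinate of $t$ lies in the support of $r_i$. This gives $t\cdot r_i=\pm1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ex}
Suppose that the fractions $q_i/p_i$ consist of $m\ge1$ copies of $(\frac5{13},\frac5{13},\frac3{13})$ and $r\ge0$ copies of $\frac{12}{13}$. Then $n=m+r$ and $e_0\ge n+\lceil m/4\rceil$.
\end{prop}

\begin{proof}
Each $\frac{12}{13}$ must be alone in its class, so $n=m+r$. Give $\frac3{13},\frac5{13},\frac{12}{13}$ the values $\frac14,\frac12,1$ respectively. The only list of these fractions with sum at most $1$ and total value greater than $1$ is $(\frac5{13},\frac5{13},\frac3{13})$. It has sum $1$, so by Lemma \ref{lem:553} it satisfies neither alternative of Theorem \ref{thm:obs}. Hence $e_0\ge\frac54m+r$.
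\end{proof}

\section{Constructing definite $4$-manifolds}\label{sec:con}

For a list $A$ and $z\in\Q$, write $A\preceq z$ if $\Sigma A\le z$ and $Y(0;A,-z)$ bounds a negative definite manifold. When $z$ is an integer, this space is $Y(z;A)$. We call $A$ a \emph{bin} if $A\preceq1$.

The relation $A\preceq z$ is equivalent to $(A,1-z)\preceq1$, and to $(A,m)\preceq z+m$ for any $m\in\Z$. It is unaffected by adding the same integer to $z$ and to one entry. Also $x\preceq z$ whenever $x\le z$, because lens spaces bound negative definite plumbings and $S^1\times S^2$ bounds $S^1\times D^3$. In particular, a list with at most two entries and sum at most $1$ is a bin.

The first construction is related to Lecuona's cancellation of complementary legs \cite{Lec}.

\begin{lemma}\label{lem:glue}
If $A\preceq z$ and $(z,B)\preceq z'$, then $(A,B)\preceq z'$.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ be negative definite fillings of $Y_1=Y(0;A,-z)$ and $Y_2=Y(0;z,B,-z')$, and let $\eps_1,\eps_2\ge0$ be the corresponding values of $\eps$. The fibered solid tori belonging to the entries $-z$ and $z$ are identified by a fiber-preserving, orientation-reversing diffeomorphism. Gluing $W_1$ to $W_2$ along this solid torus $V$ gives a manifold $W$ with boundary $Y(0;A,B,-z')$. There is an exact sequence
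\[ 0\to H_2(W_1)\oplus H_2(W_2)\to H_2(W)\to H_1(V)\to H_1(W_1)\oplus H_1(W_2). \]
If some $\eps_i$ is $0$, the last map is injective, and $W$ is negative definite. Otherwise $H_2(W)$ has one more generator, the difference of rational $2$-chains bounded by a regular fiber in $Y_1$ and in $Y_2$. It is orthogonal to both $H_2(W_i)$. Its square is the sum of the linking numbers of two regular fibers in $Y_1$ and in $Y_2$, which is $-1/\eps_1-1/\eps_2<0$.
\end{proof}

We use this lemma constantly and without comment. It shows that $A\preceq z$ persists when entries are decreased or $z$ is increased. It also shows that $A\preceq z$ and $B\preceq m$, with $m\in\Z$, imply $(A,B)\preceq z+m$.

\begin{lemma}\label{lem:aligned}
For all integers $j$ and $a\ge1$, we have $(\frac ja,\frac1a)\preceq\frac{j+1}a$.
\end{lemma}

\begin{proof}
Let $L=Y(0;\frac ja,-\frac{j+1}a)$. This is a lens space or $S^3$, with $\eps=1/a$. Let $F$ be a regular fiber. With suitable orientations, the meridians $\mu_1,\mu_2$ of the two outer surgery curves satisfy
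\[ \mu_1+\mu_2=0,\qquad a\mu_1+j[F]=0,\qquad a\mu_2-(j+1)[F]=0 \]
in $H_1(L;\Z)$. Hence $[F]=0$, and $F$ is null-homotopic.

Write $-L=S^3/G$, where $G$ is a finite diagonal subgroup of $U(2)$ acting freely, so that the fibers lift to the orbits of $t\cdot(z,w)=(t^\alpha z,t^\beta w)$ with $\alpha,\beta$ coprime. Fibers link positively in $-L$, so we may take $\alpha,\beta>0$. Since $F$ is null-homotopic, it is the homeomorphic image of a regular orbit. That orbit bounds a holomorphic disk $t\mapsto(t^\alpha z_0,t^\beta w_0)$ in $B^4$.

Add a small generic affine function of $t$ to this map. The disk becomes immersed and misses the origin, while its boundary changes by a small isotopy. Its image in $(B^4\setminus\{0\})/G$ is an immersed holomorphic disk, embedded near the boundary. After a small perturbation its only singularities are positive double points. Reversing orientation, we see that $F$ bounds a disk with only negative double points in a collar of $L$.

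Place this collar in a negative definite filling of $L$, and remove each double point by connected sum with $\overline{\mathbb{CP}}{}^2$. This is a standard device in concordance theory; see \cite{CHH}. At a negative double point the two sheets meet the exceptional sphere with opposite signs. So we obtain a negative definite $W_0$ in which $F$ bounds an embedded disk having zero intersection with all of $H_2(W_0)$.

Let $W$ be the exterior of this disk. In the exact sequence
\[ 0\to H_2(W)\to H_2(W_0)\to\Q\to H_1(W), \]
the map to $\Q$ is zero. Thus $W$ is negative definite, and the meridian of $F$ is non-zero in $H_1(\partial W)$. So $\partial W$ is the unique surgery on $F$ with $b_1=1$, namely $Y(0;\frac ja,\frac1a,-\frac{j+1}a)$.
\end{proof}

Call an interval of the form $[\frac ja,\frac{j+1}a]$ \emph{aligned}. Applying the two lemmas repeatedly gives the following criterion.

\begin{prop}\label{prop:int}
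Let $u\le v$ be rational. Suppose that $[u,v]$ contains aligned intervals with disjoint interiors, one of length at least $y$ for each entry $y$ of a list $B$. Then $(u,B)\preceq v$.\qed
\end{prop}

For example, $j$ copies of $\frac1a$ form a list $\preceq\frac ja$, and $(\frac12,\frac13,\frac16)$ and $(\frac13,\frac14,\frac14,\frac16)$ are bins.

The remaining constructions use crossing changes, much as in \cite{OS}.

\begin{lemma}\label{lem:cross}
Suppose that a rational surgery diagram on an oriented link has positive semi-definite linking matrix $M$, and presents the boundary of a negative definite $W$. Change a positive crossing to a negative one. If the crossing involves two different components, also add $1$ to the coefficient of each. Then the new diagram has the same two properties.
\end{lemma}

\begin{proof}
Attach a $(-1)$-framed $2$-handle to $W$ along the crossing circle through which the two strands pass in opposite directions. Blowing down this circle produces the new diagram. If $v$ is the vector of linking numbers of the circle, the new matrix is $M+vv^T$. If $v$ is not in the image of $M$, the circle is non-zero in $H_1(W)$, and $H_2$ is unchanged. If $v=Mu$, we gain one class, orthogonal to $H_2(W)$ and of square $-1-u^TMu<0$.
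\end{proof}

\begin{prop}\label{prop:moves}
\leavevmode
\begin{enumerate}
\item[(a)] If $a,b,m$ are positive integers and $\frac1a+\frac1b\le\frac1m$, then $(\frac1a,\frac1b)\preceq\frac1m$.
\item[(b)] If $y_1,\dots,y_r>0$ and $(y_1,\dots,y_r)\preceq z$, then
\[ \Big(\frac{y_1}{1+ry_1},\dots,\frac{y_r}{1+ry_r}\Big)\preceq\frac z{1+z}. \]
\end{enumerate}
\end{prop}

\begin{proof}
(a) We induct on $m$, assuming $a\le b$. If $a\ge2m$, use Proposition \ref{prop:int}. Otherwise $m<a<2m<b$, and the hypothesis rearranges to $\frac1m+\frac1{b-2m}\le\frac1{2m-a}$. As $2m-a<m$, induction shows that $Y(0;\frac1m,\frac1{a-2m},\frac1{b-2m})$ bounds a negative definite manifold.

Slide the last two meridians over the first, and cancel the first against the central curve. This presents the space as surgery on the torus link $T(2,2m)$ with coefficients $a-m$ and $b-m$. The linking matrix is positive semi-definite, because $(a-m)(b-m)\ge m^2$. The link is the closure of the braid $\sigma_1\cdots\sigma_{m-1}$ together with its axis. Changing the $m-1$ crossings of the braid gives the mirror link with the same coefficients. By the same handle slides this presents $Y(0;-\frac1m,\frac1a,\frac1b)$, so Lemma \ref{lem:cross} finishes the proof.

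(b) The space $Y(0;y_1,\dots,y_r,-z)$ is surgery on a trivial closed $r$-braid with coefficients $1/y_i$, together with its axis with coefficient $z$. The linking matrix is positive semi-definite. One positive-to-negative crossing change for each pair of strands turns the braid into a left-handed full twist. By Lemma \ref{lem:cross} we reach a left-handed Hopf link with $r+1$ components and coefficients $z$ and $1/y_i+r-1$. A $+1$ blow-up turns this into the diagram of
\[ Y\Big(1;\frac1{1+z},\frac{y_1}{1+ry_1},\dots,\frac{y_r}{1+ry_r}\Big). \]
So this space bounds a negative definite manifold. Its linking matrix is positive semi-definite, so $\eps\ge0$.
\end{proof}

We record the instances of (b) that will be needed. For $0<x\le\frac13$, the relation $(\frac x{1-2x},1)\preceq\frac{1-x}{1-2x}$ gives $(x,\frac13)\preceq h(x)$, where $h(x)=\frac{1-x}{2-3x}$. On this range $h(x)\le\frac{1+x}2$, and $h(x)-x$ is decreasing. Therefore
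\begin{align}
(x,\tfrac13)&\preceq\tfrac{1+x}2 &&\text{for } 0<x\le\tfrac13,\label{eq:h0}\\
(x,\tfrac13)&\preceq x+\tfrac7{18} &&\text{for } \tfrac16\le x\le\tfrac13,\label{eq:h1}\\
(x,\tfrac13)&\preceq x+\tfrac7{20} &&\text{for } \tfrac14\le x\le\tfrac13.\label{eq:h2}
\end{align}
For positive integers $i,j,l$, the relation $(i,j,l)\preceq i+j+l$ gives
\begin{equation}\label{eq:four}
\Big(\frac i{3i+1},\frac j{3j+1},\frac l{3l+1},\frac1{i+j+l+1}\Big)\preceq1.
\end{equation}
Starting from $(1,\frac13)\preceq\frac43$ and $(\frac12,\frac14)\preceq\frac45$ and iterating, we get
\begin{equation}\label{eq:N}
\Big(\frac1{N-2},\frac1N\Big)\preceq\frac4{2N-3}\qquad\text{for }N\ge3.
\end{equation}
Finally, $(\frac12,\frac13)\preceq\frac56$, $(\frac54,\frac54)\preceq\frac52$ and $(\frac43,\frac43,\frac43)\preceq4$ give
\begin{equation}\label{eq:misc}
(\tfrac14,\tfrac15)\preceq\tfrac5{11},\qquad(\tfrac5{14},\tfrac5{14})\preceq\tfrac57,\qquad(\tfrac4{15},\tfrac4{15},\tfrac4{15})\preceq\tfrac45.
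\end{equation}

\section{The converse inequality}\label{sec:main}

From now on all entries of lists are non-negative.

\begin{lemma}\label{lem:double}
If every entry of $B$ is at most $\min\{x,y\}$ and $x+y+2\Sigma B\le1$, then $(x,y,B)$ is a bin.
\end{lemma}

\begin{proof}
By induction on the length of $B$, it suffices to prove $(x,z)\preceq x+2z$ when $0<z\le x\le\frac12-z$. Put $N=\lfloor1/z\rfloor\ge4$ and $j=\lceil Nx\rceil$. Then $z>\frac1{N+1}$, so $j<\frac N2+\frac1{N+1}$ and hence $j\le\frac N2$. If $\frac{j+1}N\le x+2z$, use the aligned interval $[\frac jN,\frac{j+1}N]$. Otherwise
\begin{equation}\label{eq:x}
\frac{j-1}N<x<\frac{j-1}N+\frac2{N(N+1)},
\end{equation}
and $x\ge z$ forces $j\ge2$. If $N=4$, then $\frac14<x<\frac3{10}$ and $2z>\frac7{20}$, so \eqref{eq:h2} applies.

Let $N\ge5$. Then $j\le N-3$, so $j(N+1)\le(N-1)^2$, and thus
\[ \frac j{N-1}\le\frac{j-1}N+\frac2{N+1}<x+2z. \]
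If $x\le\frac{j-1}{N-1}$, use the interval $[\frac{j-1}{N-1},\frac j{N-1}]$. By \eqref{eq:x} this covers all $j\ge3$. In the remaining case $j=2$ and $\frac1{N-1}<x<\frac1{N-2}$. Now \eqref{eq:N} applies, since $\frac4{2N-3}\le\frac1{N-1}+\frac2{N+1}$ for $N\ge5$.
\end{proof}

The rounding in the next proof is borrowed from pinwheel scheduling \cite{CC}.

\begin{lemma}\label{lem:half}
If $\Sigma A\le1$, then $A\preceq\frac32$. If $\Sigma A\le\frac23$, then $A$ is a bin.
\end{lemma}

\begin{proof}
Let $B$ have entries in $(0,\frac12]$, and let $u\in\frac13\Z$ and $v\in\frac12\Z$ satisfy $v-u\ge\frac32\Sigma B$. Round each entry up to the nearest number of the form $2^{-t}/3$ or $2^{-t}/2$, with $t\ge0$. This multiplies it by at most $\frac32$. Lay off the lengths of the first kind to the right of $u$, and those of the second kind to the left of $v$, in decreasing order in both cases. The resulting intervals are aligned and do not overlap, so $(u,B)\preceq v$.

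Taking $u=0$ proves both claims when no entry of $A$ exceeds $\frac12$. Suppose that $A=(x,B)$ with $x>\frac12$. For the first claim take $v=\frac32$, with $u=\frac23$ if $x\le\frac23$ and $u=1$ otherwise. For the second claim we have $x+2\Sigma B<1$, so Lemma \ref{lem:double} applies to the two largest entries and the rest.
\end{proof}

Call $A$ \emph{tame} if there is a rational $\gamma\ge0$ with $A\preceq1+\gamma$ and $(A,\gamma)\preceq\frac32$. If $A\preceq\frac54$, then $A$ is tame with $\gamma=\frac14$. If $A$ and $A'$ are tame with $\gamma'\le\gamma$, then $(A,1+\gamma')\preceq\frac52$, and hence
\begin{equation}\label{eq:pair}
(A,A')\preceq\tfrac52.
\end{equation}

\begin{prop}\label{prop:five}
A list with at most five entries and sum at most $1$ is tame.
\end{prop}

\begin{proof}
Write $A=(a,b,c,d,f)$ in decreasing order, adding zeros if necessary. Then $c\le\frac13$, $d\le\frac14$ and $f\le\frac15$. By Lemma \ref{lem:aligned} and Proposition \ref{prop:moves}(a), each of
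\[ (\tfrac18,\tfrac18),\quad(\tfrac17,\tfrac1{10}),\quad(\tfrac16,\tfrac1{12}),\quad(\tfrac3{16},\tfrac1{16}),\quad(\tfrac15,\tfrac1{20}) \]
is $\preceq\frac14$. It follows that
\begin{equation}\label{eq:heavy}
\text{if }(d,f)\not\preceq\tfrac14,\text{ then } d>\tfrac18,\text{ and either } d+f>\tfrac9{40}\text{ or } d>\tfrac15.
\end{equation}

\emph{Case 1: $c\le\frac14$.} We show that $A\preceq\frac54$. By Lemma \ref{lem:double}, the list $(a,b,d,f)$ is a bin if $d+f\le c$, and $(a,b,c)$ is a bin if $d+f\ge c$. So we may assume that $(d,f)\not\preceq\frac14$. Put $u=c+d+f$. By \eqref{eq:heavy} we have $u>\frac7{20}$, and $u>\frac7{18}$ if $c>\frac16$. It suffices to prove that $(a,b,d,f)$ is a bin when $b>\frac14$, and that $(a,c,d,f)$ is a bin when $b\le\frac14$. Note that $1-a\ge b+u\ge c+u$.

Suppose first that $(d,f)\preceq\frac13$.
\begin{itemize}
\item If $b>\frac14$, then $b\le\frac{1-u}2<\frac13$, and \eqref{eq:h2} gives $(b,d,f)\preceq b+u$.
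\item If $b\le\frac14$ and $c>\frac16$, then \eqref{eq:h1} gives $(c,d,f)\preceq c+u$.
\item If $b\le\frac14$ and $c\le\frac16$, then $N=\lfloor1/c\rfloor$ is $6$ or $7$. We have $(c,d,f)\preceq\frac3N$, and $\frac3N<\frac2{N+1}+\frac9{40}<c+u$.
\end{itemize}

Suppose now that $(d,f)\not\preceq\frac13$. The pairs $(\frac16,\frac16)$, $(\frac15,\frac18)$ and $(\frac14,\frac1{12})$ are all $\preceq\frac13$. So either $d>\frac16$ and $f>\frac18$, or $d>\frac15$ and $f>\frac1{12}$. In particular $d+f>\frac{17}{60}$ and $u>\frac{11}{24}$. If $b>\frac14$, then also $b<\frac{13}{48}<\frac27$ and $f<\frac16$. In each row below, the bound on $a$ follows from $\Sigma A\le1$, and the required list is entrywise at most the one shown.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
b>\frac14,\ f\le\frac17 & a<\frac7{24} & (\frac3{10},\frac27,\frac14,\frac17)\\
b>\frac14,\ f>\frac17 & a<\frac{23}{84} & (\frac27,\frac27,\frac14,\frac16)\\
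b\le\frac14,\ c\le\frac15 & a<\frac38 & (\frac25,\frac15,\frac15,\frac15)\\
b\le\frac14,\ c>\frac15,\ f\le\frac16 & a<\frac{19}{60} & (\frac13,\frac14,\frac14,\frac16)\\
b\le\frac14,\ c>\frac15,\ f>\frac16 & a<\frac4{15} & (\frac27,\frac14,\frac14,\frac15)
\end{array}
\]
All five lists are bins, by \eqref{eq:four} or Proposition \ref{prop:int}.

\emph{Case 2: $c>\frac14$ and $d+f\ge\frac1{10}$.} Again we show that $A\preceq\frac54$. Here $a+c<\frac{13}{20}$ and $b<\frac13$, so $(a,b,c)$ is a bin by \eqref{eq:h2}. We are done if $(d,f)\preceq\frac14$. If not, then $\frac15<d+f<\frac14$ by \eqref{eq:heavy}. Hence $(a,b,c,f)$ is entrywise at most $(\frac3{10},\frac27,\frac27,\frac18)$, which is a bin by \eqref{eq:four}.

\emph{Case 3: $c>\frac14$ and $d+f<\frac1{10}$.} We take $\gamma=c$. By Lemma \ref{lem:double}, $(a,b,d,f)$ is a bin, so $A\preceq1+c$. It remains to show that $(A,c)\preceq\frac32$.

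If $b\le\frac3{10}$, then $(b,c,c,d)$ is a bin by \eqref{eq:four} with $i=j=l=3$. Also $a+2f<\frac12$, so $(a,f)\preceq\frac12$ by Lemma \ref{lem:double} with $y=\frac12$.

Let $b>\frac3{10}$. Since $2b+c\le1$, the list $(b,c,c)$ is a bin by \eqref{eq:h0}. We claim that $(a,d,f)\preceq\frac12$, and we know that $\frac12-a>d+f+\frac1{20}$. Ignoring zero entries, let $M\ge10$ be the largest even integer with $d\le\frac1M$, and let $r$ be the largest integer with $f\le\frac1{rM}$. Intervals of lengths $\frac1M$ and $\frac1{rM}$, laid off in this order to the left of $\frac12$, are aligned. Their total length exceeds $d+f$ by less than
\[ \frac2{M(M+2)}+\frac1{r(r+1)M}. \]
For $M\ge14$ this is at most $\frac5{112}$. For $M\le12$ we have $d>\frac1{14}$ and $f<\frac1{35}$, so $r\ge2$ and it is at most $\frac1{30}$. Both bounds are less than $\frac1{20}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
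Let $A$ be the list of the $q_i/p_i$. Then $e_0$ is the least integer $e$ with $A\preceq e$, and every larger integer has this property too. The lower bound is \cite[Theorem 1]{IM}, and is contained in Theorem \ref{thm:obs}. It is attained when all entries exceed $\frac12$, since then $n=k$ and each entry is a bin.

Divide $A$ into $n$ classes of sum at most $1$. Suppose that $n_1$ of them have three, four or five entries, and that $n_2$ have six or more. Then $n_1+2n_2\le\lfloor k/3\rfloor$, and the other classes are bins. Pair off the $n_1$ classes as far as possible. Each pair is $\preceq\frac52$ by Proposition \ref{prop:five} and \eqref{eq:pair}. Each unpaired class is $\preceq\frac32$ by Lemma \ref{lem:half}. So we need $\lceil n_1/2\rceil+n_2$ extra halves. Since $(\frac12,\frac12)$ is a bin,
\begin{equation}\label{eq:count}
e_0\le n+\Big\lceil\frac{n_1+2n_2}4\Big\rceil\le n+\Big\lceil\frac{\lfloor k/3\rfloor}4\Big\rceil=n+\Big\lfloor\frac{k+9}{12}\Big\rfloor.
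\end{equation}
Equality holds for the examples of Proposition \ref{prop:ex} with $m=\lfloor k/3\rfloor$ and $r=k-3m$.
\end{proof}

\section{Bounds independent of the number of fibers}\label{sec:ratio}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Lemma \ref{lem:half} gives the bound $\lceil3n/2\rceil$ and the last assertion. Proposition \ref{prop:ex} with $r=0$, together with \eqref{eq:count}, gives the examples. It remains to prove $e_0\le\frac54n+K$. By \eqref{eq:pair} and Lemma \ref{lem:half}, any $m$ tame classes together are $\preceq\lceil5m/4\rceil$. So we may assume that no class is tame. We will divide the entries among $\frac54n+O(1)$ bins.

Call an entry \emph{small} if it is at most $\frac15$, and \emph{large} otherwise. For a small entry $y$, let $t\ge0$ be least with $2^ty>\frac1{12}$. The \emph{color} of $y$ is $p=\lfloor1/(2^ty)\rfloor\in\{5,\dots,11\}$. It equals $5$ exactly when $y>\frac16$. We have $y\le2^{-t}/p$ and $2^{-t}<(p+1)y$. Round up to these lengths and lay them off in decreasing order. By Proposition \ref{prop:int}, entries of color $p$ with sum $V$ can then be divided into at most $\lceil(p+1)V\rceil$ lists, each $\preceq\frac1p$. We call these lists \emph{parcels}.

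For each class we will declare some of its small entries \emph{loose}, and call their sum $s$ its \emph{load}. For each color $p$ we will then store the other entries in $\kappa$ bins, leaving $j$ vacant places of size $\frac1p$, in such a way that
\begin{equation}\label{eq:cost}
\kappa+\frac1p\max\{(p+1)s-j,\,0\}\le\frac54.
\end{equation}
Some bins are shared between classes, and these bins and their vacancies are counted fractionally. The loose entries will not depend on $p$. A class with no entry of color $5$ may be declared \emph{restricted}, and then \eqref{eq:cost} is required only for $p\ge6$.

\emph{Step 1: classes with an entry $x>\frac12$.} Put $g=1-x$, and let $y$ be the second largest entry.

Suppose first that $y\le\frac16$, or that $y\le\frac15$ and $g\ge\frac25$. Make every entry but $x$ loose, and put $x$ in a bin with $j=\lfloor pg\rfloor$ vacancies. Then $(p+1)s-j<1+g<\frac32$, which gives \eqref{eq:cost} for $p\ge6$. If $g\ge\frac25$, then \eqref{eq:cost} also holds for $p=5$, because $6s-2<1$. If $g<\frac25$, declare the class restricted.

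In all other cases $\ell=g-y<\frac3{10}$. Write the class as $(x,y,B)$, so that $\Sigma B\le\ell$. We find a sublist $B'$ of $B$ such that $(x,y,B')$ is a bin, and such that $B\setminus B'$ either is a single entry or has sum at most $\frac15$.
\begin{itemize}
\item Let $\ell\le\frac4{15}$. At most one entry of $B$ exceeds $\ell/2$. Take the others in decreasing order for as long as their sum is at most $\ell/2$. Lemma \ref{lem:double} applies to the resulting $B'$. Either we have taken them all, or $\Sigma B'>\ell/4$ and the remainder has sum less than $3\ell/4\le\frac15$.
\item Let $\ell>\frac4{15}$. Then $\frac15<y<\frac14$ and $g>\frac7{15}>\frac5{11}$, so $(x,y,\frac15)$ is a bin by \eqref{eq:misc}. At most one entry of $B$ is large. Round the small ones up to the nearest $2^{-t}/5$ and lay them off in $[0,\frac15]$ in decreasing order. Either they all fit, or an initial segment fills the interval exactly, and then the original entries in that segment have sum greater than $\frac1{10}$.
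\end{itemize}
A single remaining entry would be at most $g/2<\frac14$, and the class would be tame. So the remainder has sum at most $\frac15$. Make it loose. Then \eqref{eq:cost} holds with $\kappa=1$ and $j=0$.

\emph{Step 2: classes with all entries at most $\frac12$.} For a large entry $x$, put $\hat x=\frac25$, $\frac4{15}$ or $\frac15$ according as $x$ lies in $(\frac13,\frac12]$, $(\frac14,\frac13]$ or $(\frac15,\frac14]$. We claim that $\sum\hat x\le1$.

Suppose not, and let $m_1,m_2,m_3$ count the entries in these three ranges. Then $6m_1+4m_2+3m_3\ge16$ and $20m_1+15m_2+12m_3<60$. So $(m_1,m_2,m_3)$ is $(1,1,2)$ or $(2,1,0)$. Let $a\ge b\ge c$ be the three largest entries, and let $S$ be the list of small entries.
\begin{itemize}
\item In the first case $a<\frac25$, $b<\frac4{15}$ and $\Sigma S<\frac1{60}$. So $(b,S)\preceq\frac13$ by Lemma \ref{lem:double}, and $(a,\frac13,\frac14)$ is a bin by \eqref{eq:h2}. Hence the class is $\preceq\frac54$.
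\item In the second case $a+\Sigma S<\frac5{12}$ and $\Sigma S<\frac1{12}$. So $(a,S)\preceq\frac12$ by Lemma \ref{lem:double}. Also $(b,\frac12)$ is a bin, and so is $(b,c,c)$ by \eqref{eq:h0}. Hence we may take $\gamma=c$.
\end{itemize}
In both cases the class is tame, and the claim follows.

Make all small entries loose. Store the large entries of the three ranges two, three and four to a bin respectively, so that $x$ uses $\frac54\hat x$ of a bin. When $x<\hat x$, use the following bins, supplied by Proposition \ref{prop:int} and \eqref{eq:misc}. A free place of size $\frac15$ gives $\lfloor p/5\rfloor\ge\frac{p+1}{10}$ vacancies.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{entry} & \text{bin} & \text{vacancies per entry}\\ \hline
\frac14<x<\frac4{15} & (\frac4{15},\frac4{15},\frac4{15},\frac15) & \ge\frac{p+1}{30}\\
\frac13<x\le\frac5{14},\ p\le6 & (\frac25,\frac25,\frac15) & \frac12\\
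\frac13<x\le\frac5{14},\ p\ge7 & (\frac5{14},\frac5{14},\frac17,\frac17) & 1\\
\frac5{14}<x<\frac25 & (\frac25,\frac25,\frac15) & \ge\frac{p+1}{20}
\end{array}
\]
Every large entry therefore receives at least $(p+1)(\hat x-x)$ vacancies. The left side of \eqref{eq:cost} is at most
\[ \tfrac54\sum\hat x+\tfrac65\max\Big\{s-\sum(\hat x-x),\,0\Big\}\le\tfrac54\max\Big\{s+\sum x,\ \sum\hat x\Big\}\le\tfrac54, \]
where the sums run over the large entries.

\emph{Step 3: assigning colors to classes.} Let $V_p$ be the sum of all loose entries of color $p$. Cut a segment of length $\sum V_p$ into consecutive pieces of lengths $V_5,\dots,V_{11}$. Cut it a second time into pieces whose lengths are the loads, with the restricted classes last. If the piece of a class has positive length and lies within the piece of one color, give the class that color. Give every other class color $11$.

No restricted class receives color $5$, since $V_5$ is at most the total load of the unrestricted classes. At most six classes straddle two or more colors, and each load is at most $1$. So $V_p$ exceeds the total load of the classes of color $p$ by at most $6$.

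Now store each class according to its color. There are boundedly many kinds of shared bin, and at most one bin of each kind is incomplete. Put the parcels of color $p$ in the vacancies of size $\frac1p$, and pack those left over $p$ to a bin. The total number of bins is at most the sum over all classes of the left side of \eqref{eq:cost}, plus an absolute constant.
\end{proof}

\section{The complexity of bounding a definite manifold}\label{sec:np}

\begin{proof}[Proof of Theorem \ref{thm:np}]
Consider positive integers $e$, $B$ and $m_1,\dots,m_r\le B$ with $\sum m_i\le eB$. It is NP-complete to decide whether the $m_i$ can be divided into at most $e$ groups of sum at most $B$, even when the input is written in unary \cite{GJ}. Put $M=3\cdot B!$. Let $A$ consist of the numbers $m_i/M$ and $e$ copies of $1-B/M$. This list can be written down in binary in polynomial time, and $\Sigma A\le e$.

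Suppose that $Y(e;A)$ bounds a negative definite manifold. Then $A$ divides into at most $e$ classes of sum at most $1$. Each class contains exactly one copy of $1-B/M>\frac12$, so we obtain the required grouping.

Conversely, suppose that a grouping exists. Every positive integer up to $B$ divides $M$. So Proposition \ref{prop:moves}(a) gives $(\frac sM,\frac{s'}M)\preceq\frac{s+s'}M$ for all positive integers with $s+s'\le B$. By induction, the entries of each group form a list $\preceq B/M$. Together with a copy of $1-B/M$ they form a bin. Hence $A\preceq e$.
\end{proof}

\begin{thebibliography}{CHH13}
\bibitem[CC92]{CC} M. Y. Chan and F. Y. L. Chin, \emph{General schedulers for the pinwheel problem based on double-integer reduction}, IEEE Trans. Comput. 41 (1992).
\bibitem[CP17]{CP} D. H. Choe and K. Park, \emph{On intersection forms of definite 4-manifolds bounded by a rational homology 3-sphere}, arXiv:1704.04419.
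\bibitem[CHH13]{CHH} T. Cochran, S. Harvey and P. Horn, \emph{Filtering smooth concordance classes of topologically slice knots}, Geom. Topol. 17 (2013).
\bibitem[Don87]{Don} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987).
\bibitem[GJ79]{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.
\bibitem[GIM26]{GIM} J. E. Greene, A. Issa and D. McCoy, \emph{Tree lattices and the Neumann--Zagier conjecture}, arXiv:2610.27095.
\bibitem[IM20]{IM} A. Issa and D. McCoy, \emph{On Seifert fibered spaces bounding definite manifolds}, Pacific J. Math. 304 (2020), 463--480.
\bibitem[IM22]{IM2} A. Issa and D. McCoy, \emph{The small Seifert fibered embeddahedron}, postcard, University of British Columbia, 2022.
\bibitem[Lec12]{Lec} A. G. Lecuona, \emph{On the slice-ribbon conjecture for Montesinos knots}, Trans. Amer. Math. Soc. 364 (2012).
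\bibitem[NR78]{NR} W. D. Neumann and F. Raymond, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, Lecture Notes in Math. 664, Springer, 1978.
\bibitem[OS12]{OS} B. Owens and S. Strle, \emph{Dehn surgeries and negative-definite four-manifolds}, Selecta Math. 18 (2012).
\bibitem[OSz05]{OSz} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).
\end{thebibliography}
\end{document}
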